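\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nm}{nm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\FP}{FP}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\RU}{\mathrm{RU}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
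\newtheorem{remark}[equation]{Remark}

\title{Flatness of free incomplete Tambara functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a free incomplete Tambara functor is flat, for every finite group and over every base. Hill, Mehrle, and Quigley answered this question over the Burnside functor when the group is solvable. We show that their criterion fails for every non-solvable group, find the criterion which replaces it, and give free algebras which are projective but not free as modules. The proof reduces to fixed point Tambara functors, where we apply a form of Nakayama's lemma.
\end{abstract}

\maketitle

\section{Introduction}

In equivariant algebra over a finite group $G$, Mackey functors play the part of abelian groups and Tambara functors play the part of commutative rings \cite{Tambara}. Homotopy theory also produces \emph{incomplete} Tambara functors, which have all transfers but only some norms \cite{BH}. The available norms are recorded by a transfer system $\cO$, and we write $J\to K$ when $\nm_J^K$ is one of them. For each $H\leq G$ there is a free $\cO$-Tambara functor $A^{\cO}[x_H]$ on a generator at level $G/H$. It is the equivariant version of $\bbZ[x]$.

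A polynomial ring is a free module over its ring of coefficients. This is why, for instance, resolutions by polynomial rings compute derived tensor products. Hill, Mehrle, and Quigley discovered that the equivariant statement is usually false \cite{HMQ}. They prove that $A^{\cO}[x_H]$ is a free Mackey functor when
\begin{enumerate}
    \item $H$ is normal in $G$,
    \item $\cO$ is trivial on $H$, meaning that $J\to K$ with $K\leq H$ forces $J=K$, and
    \item $H\to G$.
\end{enumerate}
When $G$ is solvable they prove that these conditions are necessary, even for flatness. Their classification leaves out the non-solvable groups, and we know of no later treatment of this case. Our first result completes it.

\begin{introtheorem}\label{thm A}
Let $G$ be any finite group, let $\cO$ be a transfer system, and let $H\leq G$. Put $\cF=\{K\leq G : K\cap H\to K\}$. The Mackey functor $A^{\cO}[x_H]$ is flat if and only if it is projective, if and only if conditions $(1)$ and $(2)$ hold together with
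\begin{enumerate}
    \item[$(3')$] if $L\in\cF$ is a normal subgroup of prime index in $K$, then $K\in\cF$.
\end{enumerate}
It is free if and only if, in addition, $KH\in\cF$ for every $K\in\cF$.
\end{introtheorem}

For solvable $G$, condition $(3')$ forces $G\in\cF$, and we recover the theorem of \cite{HMQ}. It turns out that their theorem characterizes solvable groups.

\begin{introtheorem}\label{thm B}
Let $H$ be a normal subgroup of $G$. If $G/H$ is solvable and $A^{\cO}[x_H]$ is flat, then $H\to G$. If $G/H$ is not solvable, there is a transfer system with $H\not\to G$ for which $A^{\cO}[x_H]$ is a free Mackey functor. Furthermore, for $G=A_5\times A_5$ there is a choice of $\cO$ and $H$ for which $A^{\cO}[x_H]$ is projective but not free.
\end{introtheorem}

Both results come from a criterion which is valid over any base. Let $R$ be a Green functor and let $X$ be a finite $G$-set. Put $R^{\cO}[X]=R\boxtimes A^{\cO}[X]$, where $A^{\cO}[X]$ is free on a generator at level $X$. When $R$ is an $\cO$-Tambara functor, this is the free $R$-algebra on that generator.

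Write $\Phi^LR$ for the quotient of $R(G/L)$ by the transfers from proper subgroups. We call a pair $L\triangleleft K$ of prime index \emph{$R$-critical} if the Tate cohomology ring $\widehat H^0(K/L;\Phi^LR)$ is non-zero. Finally, let $S_X(G/K)$ be the set of isomorphism classes of finite $K$-sets over $X$ all of whose stabilizers $J$ satisfy $J\to K$.

\begin{introtheorem}\label{thm C}
The $R$-module $R^{\cO}[X]$ is flat if and only if it is projective, if and only if the restriction map
\[
    S_X(G/K)\longrightarrow S_X(G/L)^{K/L}
\]
is a bijection for every $R$-critical pair $L\triangleleft K$.
\end{introtheorem}

If $|G|$ is invertible in $R$ there are no critical pairs, so every free algebra is projective. For two other standard bases, the constant functor $\ul{\bbZ}$ and the complex representation ring functor $\RU$, the criterion takes the following form.

\begin{introtheorem}\label{thm D}
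With $\cF$ as in Theorem~\ref{thm A}:
\begin{itemize}
    \item $\ul{\bbZ}^{\cO}[x_H]$ is flat over $\ul{\bbZ}$ if and only if $(1)$ and $(2)$ hold and $\cF$ contains all subgroups of prime power order;
    \item $\RU^{\cO}[x_H]$ is flat over $\RU$ if and only if $(1)$ and $(2)$ hold and $\cF$ contains all elementary subgroups.
\end{itemize}
\end{introtheorem}

Our method overlaps with Chan's work on multiplicatively cohomological Tambara functors \cite{Chan}. We use three ideas that appear in that paper. First, the transfer ideal annihilates any element whose proper restrictions vanish. Second, in a cohomological setting Sylow's theorem puts $1$ in the transfer ideal unless the group has prime power order. Third, Nakayama's lemma can be proved by passing to a minimal subgroup at which a module is non-zero. An arbitrary base $R$ is far from cohomological, so these ideas do not all apply to it directly. Instead we reduce, one subgroup $L$ at a time, to the fixed point Tambara functor of $\Phi^LR$, which is multiplicatively cohomological.

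Some of the other tools are older. The filtration in Section~\ref{sec: reduction} is of a kind familiar from the work of Th\'evenaz and Webb \cite{TW}, and testing complexes of permutation modules on Brauer quotients goes back to Brou\'e and Bouc \cite{Broue,Bouc98}. We prove the versions we need.

\medskip
\noindent\textbf{Organization:} Section~\ref{sec: background} contains background. Section~\ref{sec: nakayama} treats Nakayama's lemma and transfer ideals. Theorem~\ref{thm C} is proved in Sections~\ref{sec: reduction} and~\ref{sec: proof}, and Theorems~\ref{thm A}, \ref{thm B}, and~\ref{thm D} are deduced from it in Section~\ref{sec: applications}.

\section{Green functors and free algebras}\label{sec: background}

In this section we fix notation and collect the facts we need. For the general theory of Mackey and Green functors we refer to \cite{TW,Bouc97}. All rings and Green functors are commutative, $e$ is the trivial group, and $A$ is the Burnside Green functor. We evaluate Mackey functors on arbitrary finite $G$-sets, and write $f^*$ and $f_*$ for restriction and transfer along a $G$-map $f$. A \emph{family} is a set of subgroups closed under conjugation and passage to subgroups.

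\subsection{Modules}

Let $R$ be a Green functor. For a finite $G$-set $Y$, the \emph{finite free} module $R_Y$ is given by $R_Y(Z)=R(Z\times Y)$, and it represents the functor $N\mapsto N(Y)$ on $R$-modules. A module is \emph{free} if it is a direct sum of finite free modules. A module $N$ is \emph{flat} if $N\boxtimes_R(-)$ is exact.

Write $\ul{\Hom}$ for the internal hom of $R$-modules. Both $R_Y\boxtimes_RN$ and $\ul{\Hom}(R_Y,N)$ are naturally isomorphic to $Z\mapsto N(Z\times Y)$. In particular, finite free modules are self-dual and projective modules are flat. The usual partial converse holds.

\begin{lemma}\label{lem: fp flat}
A finitely presented flat $R$-module $N$ is a retract of a finite free module.
\end{lemma}
\begin{proof}
For modules $M$ and $N'$ there is a natural map
\[
    \ul{\Hom}(M,R)\boxtimes_RN'\to\ul{\Hom}(M,N'),
\]
which is an isomorphism when $M$ is finite free. If $N'$ is flat, both sides turn cokernels in $M$ into kernels. Hence the map is an isomorphism for $M=N'=N$. Choose a surjection $F\to N$ with $F$ finite free. By right exactness, $\mathrm{id}_N$ lifts to an element of $(\ul{\Hom}(N,R)\boxtimes_RF)(G/G)$. The image of this element in $\Hom(N,F)$ is a section of $F\to N$.
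\end{proof}

\subsection{Coefficient systems and geometric fixed points}

A \emph{presheaf} is a contravariant functor from the orbit category of $G$ to sets, and a \emph{coefficient system} is such a functor to abelian groups. A presheaf is \emph{finite} if all its values are finite. A $G$-set $Y$ determines a presheaf $Y^\bullet\colon G/K\mapsto Y^K$. The coefficient systems $\bbZ[Y^\bullet]$, for $Y$ finite, are projective generators.

Forgetting transfers and multiplication gives a functor from $R$-modules to coefficient systems. We denote its left adjoint by $C\mapsto R\langle C\rangle$. Comparing universal properties gives
\[
    R\langle\bbZ[Y^\bullet]\rangle\cong R_Y\qquad\text{and}\qquad R\langle C\rangle\cong R\boxtimes A\langle C\rangle.
\]
For a presheaf $S$ we abbreviate $R\langle\bbZ[S]\rangle$ to $R[S]$. When $R=A$ this is an instance of the plus construction of \cite{Boltje}.

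The \emph{geometric fixed points} of a Mackey functor $M$ at $K$ are
\[
    \Phi^KM=M(G/K)\Big/\sum_{J<K}\tr^K_JM(G/J).
\]
This is a right exact functor of $M$, and it carries an action of the Weyl group $W_G(K)=N_G(K)/K$. By Frobenius reciprocity, $\Phi^KR$ is a ring and $\Phi^KN$ is a module over it for each $R$-module $N$.

\begin{lemma}\label{lem: geometric fixed points}
For every coefficient system $C$, multiplication gives a natural, $W_G(K)$-equivariant isomorphism
\[
    \Phi^KR\otimes C(G/K)\cong\Phi^KR\langle C\rangle .
\]
\end{lemma}
\begin{proof}
Both sides preserve colimits in $C$, so we may take $C=\bbZ[Y^\bullet]$. The group $R_Y(G/K)$ is the sum of the groups $R(G/K_y)$ over the $K$-orbits of points $y\in Y$. The summands with $K_y<K$ consist of proper transfers. In each remaining summand the proper transfers are those of $R(G/K)$. The quotient is therefore $\bigoplus_{y\in Y^K}\Phi^KR$.
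\end{proof}

\subsection{Free incomplete Tambara functors}

A \emph{transfer system} $\cO$ is a partial order $\to$ on the subgroups of $G$ which refines inclusion, is invariant under conjugation, and is closed under restriction: if $J\to K$ and $L\leq K$, then $J\cap L\to L$. These are equivalent to the indexing systems of \cite{BH}; see \cite{BBR,Rubin}. A finite $K$-set is \emph{admissible} if every stabilizer $J$ satisfies $J\to K$. A map $U\to B$ of finite $G$-sets is admissible if the fiber over each $b\in B$ is an admissible $G_b$-set.

We recall the description of free objects from \cite{BH}. The group $A^{\cO}[X](Z)$ is the group completion of the monoid of isomorphism classes of diagrams of finite $G$-sets
\[
    X\leftarrow U\to B\to Z
\]
with $U\to B$ admissible. Addition is disjoint union, transfer is composition, and restriction is pullback. We write $A^{\cO}[x_H]$ for $A^{\cO}[G/H]$, and similarly over other bases.

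The sets $S_X(G/K)$ of the introduction form a presheaf under restriction and conjugation of actions. Sorting by cardinality expresses $S_X$ as a disjoint union of finite presheaves.

\begin{lemma}\label{lem: free algebra}
There is an isomorphism of $R$-modules $R^{\cO}[X]\cong R[S_X]$.
\end{lemma}
\begin{proof}
It suffices to treat $R=A$. Sending an admissible $L$-set $u$ over $X$ to the diagram
\[
    X\leftarrow G\times_Lu\to G/L=G/L
\]
defines a map of presheaves $S_X\to A^{\cO}[X]$. The group $A^{\cO}[X](G/K)$ has a basis given by the diagrams with $B$ transitive. These are the elements $\tr^K_L(u)$, indexed by $K$-conjugacy classes of pairs with $L\leq K$ and $u\in S_X(G/L)$.

Given a Mackey functor $M$ and a map of presheaves $\varphi\colon S_X\to M$, send $\tr^K_L(u)$ to $\tr^K_L\varphi(u)$. This commutes with transfers and conjugations, and it commutes with restrictions by the double coset formula. It is the only extension of $\varphi$ to a map of Mackey functors. Thus $A^{\cO}[X]$ has the universal property of $A[S_X]$.
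\end{proof}

\section{Nakayama's lemma and transfer ideals}\label{sec: nakayama}

The form of Nakayama's lemma that we need has the transfer ideals in place of the Jacobson radical. Its proof is a minimal subgroup argument, as in \cite[\S5]{Chan}.

\begin{lemma}[Nakayama's lemma]\label{lem: nakayama}
If $M$ is a Mackey functor with $\Phi^KM=0$ for all $K$, then $M=0$.
\end{lemma}
\begin{proof}
If not, let $K$ be minimal with $M(G/K)\neq0$. All proper transfers into $M(G/K)$ vanish, so $\Phi^KM=M(G/K)\neq0$.
\end{proof}

\begin{corollary}\label{cor: contractible}
Let $T$ be a Green functor and let $D_*$ be a bounded below complex of projective $T$-modules. If $\Phi^KD_*$ is exact for all $K$, then $D_*$ is contractible.
\end{corollary}
\begin{proof}
Suppose the complex ends with $D_1\to D_0\to0$. Since $\Phi^K$ is right exact, the cokernel of $D_1\to D_0$ has no geometric fixed points, and so it is zero. Hence this map is a split surjection, and we can split off a summand $D_0\xrightarrow{=}D_0$. The complementary summand satisfies the same hypotheses and ends one degree higher. Continuing, we write $D_*$ as a direct sum of contractible complexes.
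\end{proof}

To use the corollary we need to know which rings $\Phi^KT$ can be non-zero. Let a finite group $W$ act on a ring $\Lambda$. The fixed point $W$-Tambara functor $\FP(\Lambda)$ has value $\Lambda^P$ at $W/P$. Its transfers and norms are sums and products over cosets, so it is both additively and multiplicatively cohomological.

\begin{proposition}\label{prop: sylow}
Let $T=\FP(\Lambda)$, and suppose that $\Phi^PT\neq0$ for a non-trivial subgroup $P\leq W$. Then $P$ is a $p$-group for some prime $p$, we have $p=0$ in $\Phi^PT$, and the norm induces a $P$-invariant ring homomorphism $\Lambda\to\Phi^PT$.
\end{proposition}
\begin{proof}
Let $\tau\subseteq\Lambda^P$ be the ideal of proper transfers. It contains $\tr^P_Q(1)=|P/Q|$ for every $Q<P$. If $P$ does not have prime power order then its Sylow subgroups are proper, and their indices have greatest common divisor $1$. This would give $1\in\tau$. So $P$ is a $p$-group, and a subgroup of index $p$ shows that $p\in\tau$.

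The norm $x\mapsto\prod_{g\in P}gx$ is multiplicative, unital, and $P$-invariant. Expanding gives
\[
    \prod_{g\in P}(gx+gy)=\sum_{U\subseteq P}\ \prod_{g\in U}gx\prod_{g\notin U}gy .
\]
The group $P$ permutes the subsets $U$ by translation. Each orbit other than $\{\emptyset\}$ and $\{P\}$ contributes a transfer from a proper subgroup. Hence the norm is additive modulo $\tau$.
\end{proof}

The next lemma shows that a homomorphism of this kind produces critical pairs.

\begin{lemma}\label{lem: critical}
Let $R$ be a $G$-Green functor, and let $L\trianglelefteq K\leq G$ with $K/L$ a $p$-group. Suppose there is a $K$-invariant ring homomorphism $\chi\colon\Phi^LR\to k$, where $k$ is a non-zero ring in which $p=0$. Then every pair $J\triangleleft J'$ of index $p$ with $L\leq J$ and $J'\leq K$ is $R$-critical.
\end{lemma}
\begin{proof}
Consider the $J'$-invariant ring homomorphism
\[
    \chi_J\colon R(G/J)\xrightarrow{\res^J_L}R(G/L)\to\Phi^LR\xrightarrow{\chi}k .
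\]
We claim that it kills $\tr^J_I(x)$ for every $I<J$. If $L\not\leq I$, then by normality of $L$ the double coset formula writes $\res^J_L\tr^J_I(x)$ as a sum of transfers from proper subgroups of $L$. If $L\leq I$, it gives
\[
    \res^J_L\tr^J_I(x)=\sum_{g\in J/I}g\cdot\res^I_L(x).
\]
Applying $\chi$ yields a multiple of $|J/I|$, which is zero in $k$. This proves the claim.

Thus $\chi_J$ descends to $\Phi^JR$. It sends $\sum_{g\in J'/J}g\cdot r$ to $p\,\chi_J(r)=0$, so it induces a ring homomorphism $\widehat H^0(J'/J;\Phi^JR)\to k$. Since $k\neq0$, the source is non-zero.
\end{proof}

\begin{definition}
A presheaf $S$ satisfies \emph{descent} for $L\trianglelefteq K$ if restriction $S(G/K)\to S(G/L)^{K/L}$ is a bijection.
\end{definition}

\begin{lemma}\label{lem: chains}
Let $L=L_0\trianglelefteq L_1\trianglelefteq\dots\trianglelefteq L_m=K$, with $L$ normal in $K$. If $S$ satisfies descent for each $L_j\trianglelefteq L_{j+1}$, then it satisfies descent for $L\trianglelefteq K$.
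\end{lemma}
\begin{proof}
Suppose inductively that $S(G/L_j)\to S(G/L)^{L_j}$ is a bijection. It is $L_{j+1}$-equivariant, so passing to $L_{j+1}$-fixed points gives the statement for $j+1$.
\end{proof}

\begin{corollary}\label{cor: descent}
Suppose that $S$ satisfies descent for all $R$-critical pairs. Then it satisfies descent for every pair $L\trianglelefteq K$ as in Lemma~\ref{lem: critical}.
\end{corollary}
\begin{proof}
Apply the last two lemmas to a composition series of $K/L$.
\end{proof}

\section{A reduction}\label{sec: reduction}

In this section we reduce the projectivity of $R[S]$ to a statement about one Weyl group at a time. Fix a finite presheaf $S$. The coefficient system $\bbZ[S]$ is levelwise finitely generated, so it has a resolution
\[
    \cdots\to C_1\to C_0\to\bbZ[S]\to0,\qquad C_i=\bbZ[Y_i^\bullet],
\]
with each $Y_i$ a finite $G$-set. In particular, $R[S]$ is finitely presented. For an $R$-module $N$, let $H^i(S;N)$ be the cohomology of the complex $\Hom(C_*,N)$ of maps of coefficient systems. Since $\Hom(C_i,N)=N(Y_i)$, a short exact sequence of modules gives a long exact sequence in cohomology.

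\begin{lemma}\label{lem: H1}
If $H^1(S;N)=0$ for every $R$-module $N$, then $R[S]$ is projective.
\end{lemma}
\begin{proof}
By adjunction, $\Hom(C_*,N)=\Hom_R(R\langle C_*\rangle,N)$. Take $N$ to be the image of $\partial\colon R_{Y_1}\to R_{Y_0}$. The map $R_{Y_1}\to N$ is a cocycle, and so it has the form $\rho\circ\partial$ for some $\rho\colon R_{Y_0}\to N$. This $\rho$ is a retraction onto $N$. Hence $R[S]=R_{Y_0}/N$ is a summand of $R_{Y_0}$.
\end{proof}

We now describe the modules from which all others are built. Let $L\leq G$ and $W=W_G(L)$, and let $V$ be a $\Phi^LR$-module with a semilinear action of $W$. Define
\[
    N_V(Y)=\Map(Y^L,V)_W,
\]
where the subscript denotes coinvariants. Restrictions are given by precomposition and transfers by summing over fibers. This is a Mackey functor because $(-)^L$ preserves pullbacks and disjoint unions.

To define the action of $R$, regard $y\in Y^L$ as a $G$-map $G/L\to Y$. Sending $r\in R(Y)$ to the function $y\mapsto y^*r$ defines a map
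\[
    R(Y)\to\Map(Y^L,\Phi^LR)^W.
\]
This is a map of Green functors. Indeed, it commutes with transfers because the terms of the double coset formula with isotropy smaller than $L$ vanish in $\Phi^LR$. The target acts on $N_V(Y)$ by pointwise multiplication, which makes $N_V$ an $R$-module.

\begin{proposition}\label{prop: reduction}
Suppose that $H^i(S;N_V)=0$ for all $i>0$, all $L$, and all $V$. Then $H^i(S;N)=0$ for all $i>0$ and all $R$-modules $N$.
\end{proposition}
\begin{proof}
List representatives $L_1,\dots,L_m$ of the conjugacy classes of subgroups in non-decreasing order of size. We prove the claim for modules vanishing at $L_1,\dots,L_{j-1}$, by descending induction on $j$. For $j=m+1$ the module is zero.

Let $N$ vanish at $L_1,\dots,L_{j-1}$, and put $L=L_j$ and $V=N(G/L)$. All proper restrictions of elements of $V$ are zero, so by Frobenius reciprocity the transfer ideal of $R(G/L)$ annihilates $V$. Thus $V$ is a semilinear $\Phi^LR$-module. Define
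\[
    \varepsilon\colon N_V(Y)\to N(Y),\qquad\varphi\mapsto\sum_{y\in Y^L}y_*\varphi(y).
\]
This is well defined on coinvariants and commutes with transfers. It is $R$-linear by Frobenius reciprocity. It commutes with restriction along $f\colon Y'\to Y$ by the double coset formula: the orbits of $G/L\times_YY'$ isomorphic to $G/L$ correspond to the points of $f^{-1}(y)^L$, and $N$ vanishes on the other orbits.

The set $(G/L)^L$ is a free transitive $W$-set, so $\varepsilon$ is an isomorphism at $G/L$. Both $N$ and $N_V$ vanish at $L_1,\dots,L_{j-1}$. Hence $\ker\varepsilon$ and $\operatorname{coker}\varepsilon$ vanish at $L_1,\dots,L_j$, and by induction they have no cohomology in positive degrees. The exact sequences
\begin{gather*}
    H^i(S;N_V)\to H^i(S;\operatorname{im}\varepsilon)\to H^{i+1}(S;\ker\varepsilon),\\
    H^i(S;\operatorname{im}\varepsilon)\to H^i(S;N)\to H^i(S;\operatorname{coker}\varepsilon)
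\end{gather*}
now show that $H^i(S;N)=0$ for $i>0$.
\end{proof}

\section{Proof of Theorem~\ref{thm C}}\label{sec: proof}

We prove the following statement about arbitrary finite presheaves.

\begin{theorem}\label{thm: presheaves}
Let $R$ be a Green functor and let $S$ be a disjoint union of finite presheaves. The following are equivalent:
\begin{enumerate}
    \item[(a)] $R[S]$ is a projective $R$-module;
    \item[(b)] $R[S]$ is a flat $R$-module;
    \item[(c)] $S$ satisfies descent for every $R$-critical pair.
\end{enumerate}
\end{theorem}

Each condition holds for a disjoint union if and only if it holds for every piece, so we may assume that $S$ is finite. We have already seen that (a) implies (b). The other two implications are the next two propositions.

\begin{proposition}\label{prop: necessary}
If $S$ is finite and $R[S]$ is flat, then $S$ satisfies descent for every $R$-critical pair.
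\end{proposition}
\begin{proof}
Let $L\triangleleft K$ be critical, and for an $R$-module $N$ put $t(N)=\widehat H^0(K/L;\Phi^LN)$. Restriction gives a map $N(G/K)\to t(N)$, and we claim that it kills transfers from every $J<K$. If $J\leq L$, such a transfer factors through $\tr^K_L$, and $\res^K_L\tr^K_L$ is the sum over the action of $K/L$. If $J\not\leq L$, then $JL=K$ and
\[
    \res^K_L\tr^K_J=\tr^L_{J\cap L}\res^J_{J\cap L},
\]
where $J\cap L<L$. This proves the claim. We obtain a ring map $\Phi^KR\to t(R)$ and a natural map
\[
    \theta_N\colon t(R)\otimes_{\Phi^KR}\Phi^KN\to t(N).
\]

Let $N=R[S']$ for a presheaf $S'$. By Lemma~\ref{lem: geometric fixed points}, $\Phi^LN$ is the free $\Phi^LR$-module on $S'(G/L)$, with the diagonal action of $K/L$. Free orbits contribute nothing to Tate cohomology. Hence $\theta_N$ is the map of free $t(R)$-modules induced by
\[
    S'(G/K)\to S'(G/L)^{K/L}.
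\]
As $t(R)\neq0$, it is an isomorphism exactly when $S'$ satisfies descent for $L\triangleleft K$.

The presheaves $Y^\bullet$ satisfy descent for all pairs. So $\theta$ is an isomorphism for finite free modules, and therefore for their retracts. By Lemma~\ref{lem: fp flat}, $R[S]$ is such a retract.
\end{proof}

\begin{proposition}\label{prop: sufficient}
If $S$ is finite and satisfies descent for every $R$-critical pair, then $R[S]$ is projective.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem: H1} and Proposition~\ref{prop: reduction}, it suffices to show that $H^i(S;N_V)=0$ for $i>0$. Fix $L$ and $V$, and put
\[
    W=W_G(L),\qquad\Lambda=\Phi^LR,\qquad T=\FP(\Lambda).
\]
For $P\leq W$, let $\widetilde P\leq N_G(L)$ be its preimage. Define a complex $E_*$ of coefficient systems for $W$ by
\[
    E_i(W/P)=C_i(G/\widetilde P)\quad(i\geq0),\qquad E_{-1}(W/P)=\bbZ[S(G/L)^P].
\]
The last differential is the composite
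\[
    C_0(G/\widetilde P)\to\bbZ[S(G/\widetilde P)]\to\bbZ[S(G/L)^P].
\]
Each $E_i$ has the form $\bbZ[Z^\bullet]$ for a finite $W$-set $Z$, namely $Y_i^L$ or $S(G/L)$. Thus $T\langle E_*\rangle$ is a bounded below complex of finite free $T$-modules.

We claim that its geometric fixed points are exact. By Lemma~\ref{lem: geometric fixed points} they are $\Phi^PT\otimes E_*(W/P)$, so we may assume that $\Phi^PT\neq0$. Then $S$ satisfies descent for $L\trianglelefteq\widetilde P$. This is trivial if $P=e$, and otherwise it follows from Proposition~\ref{prop: sylow} and Corollary~\ref{cor: descent}. Consequently $E_*(W/P)$ is isomorphic to the augmented resolution $C_*(G/\widetilde P)\to\bbZ[S(G/\widetilde P)]$. This is a bounded below exact complex of free abelian groups, so it stays exact after tensoring with $\Phi^PT$. The claim follows.

By Corollary~\ref{cor: contractible}, the complex $T\langle E_*\rangle$ is contractible. Evaluating at $W/e$, we find that $\Lambda\otimes E_*(W/e)$ has a contraction which is $\Lambda$-linear and $W$-equivariant. Applying the additive functor $\Hom_\Lambda(-,V)_W$ therefore gives an exact sequence
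\[
    0\to\Map(S(G/L),V)_W\to\Map(Y_0^L,V)_W\to\Map(Y_1^L,V)_W\to\cdots.
\]
Without its first term, this is the complex $\Hom(C_*,N_V)$. Hence $H^i(S;N_V)=0$ for $i>0$.
\end{proof}

This proves Theorem~\ref{thm: presheaves}. Taking $S=S_X$ and using Lemma~\ref{lem: free algebra} gives Theorem~\ref{thm C}.

\section{Applications to free Tambara functors}\label{sec: applications}

It remains to translate descent into conditions on the transfer system. Throughout this section, $X=G/H$, $S=S_X$, and $\cF=\{K: K\cap H\to K\}$. Conditions (1), (2), and $(3')$ are those of the introduction.

The set $S(G/e)$ is the free commutative monoid $\bbN[X]$ of monomials. We call a subgroup $K$ \emph{good} if $S$ satisfies descent for $e\trianglelefteq K$, that is, if $S(G/K)\to\bbN[X]^K$ is a bijection. If $L\trianglelefteq K$ are both good, then $S$ satisfies descent for $L\trianglelefteq K$.

If $J\to K$ and $J'\to K$, then $J\cap J'\to J'\to K$. So there is a smallest subgroup $K_{\cO}$ with $K_{\cO}\to K$.

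\begin{lemma}\label{lem: good}
A subgroup $K$ is good if and only if $K\cap gHg^{-1}=K_{\cO}$ for all $g\in G$.
\end{lemma}
\begin{proof}
The groups $K\cap gHg^{-1}$ are the stabilizers $K_x$ of the points $x\in X$. Under disjoint union, $S(G/K)$ is the free commutative monoid on the $K$-conjugacy classes of pairs $(J,x)$ with $J\to K$ and $J\leq K_x$. The monoid $\bbN[X]^K$ is free on the $K$-orbit sums in $X$. Restriction sends $(J,x)$ to $|K_x/J|$ times the orbit sum of $x$.

A homomorphism of free commutative monoids is bijective exactly when it is a bijection between their bases. So $K$ is good if and only if, for each $x$, the group $K_x$ is the one and only subgroup $J\leq K_x$ with $J\to K$. This says that $K_x=K_{\cO}$.
\end{proof}

\begin{lemma}\label{lem: conditions}
If every cyclic subgroup of prime power order is good, then $(1)$ and $(2)$ hold. If $(1)$ and $(2)$ hold, then $\cF$ is a family, the members of $\cF$ are exactly the good subgroups, and
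\[
    S(G/K)\cong\begin{cases}\bbN[X]^K & K\in\cF,\\ \{0\} & K\notin\cF,\end{cases}
\]
with restrictions given by inclusions.
\end{lemma}
\begin{proof}
Let $c\in H$ have prime power order. If $\langle c\rangle$ is good, Lemma~\ref{lem: good} shows that $c$ lies in every conjugate of $H$ and that $\langle c\rangle_{\cO}=\langle c\rangle$. Such elements generate $H$, so $H$ is normal. If $J\to K\leq H$ with $J\neq K$, choose $c\in K\setminus J$ of prime power order. Then $J\cap\langle c\rangle\to\langle c\rangle$, which contradicts $\langle c\rangle_{\cO}=\langle c\rangle$. This proves (2).

Now assume (1) and (2). The set $\cF$ is a family because $\cO$ is closed under conjugation and restriction. If $J\to K$ and $J\leq K\cap H$, then $J\to K\cap H$, and so $J=K\cap H$. Thus for $K\in\cF$ we have $K_{\cO}=K\cap H$, and $K$ is good. For $K\notin\cF$, the only admissible $K$-set over $X$ is empty.
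\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm A}]
We have $\Phi^LA=\bbZ$, with trivial action, so every pair of prime index is $A$-critical. By Theorem~\ref{thm C}, flatness and projectivity are both equivalent to descent for all such pairs.

If descent holds, then every solvable subgroup is good by Lemma~\ref{lem: chains}, and Lemma~\ref{lem: conditions} gives (1) and (2). Given (1) and (2), the formula for $S$ shows that descent fails for $L\triangleleft K$ exactly when $L\in\cF$ and $K\notin\cF$. This proves the first statement.

For the second, assume (1), (2), and $(3')$. Suppose that $A[S]$ is free, say $A[S]\cong A[Z^\bullet]$ for a possibly infinite $G$-set $Z$. By Lemma~\ref{lem: geometric fixed points}, there are $W_G(K)$-equivariant isomorphisms $\bbZ[S(G/K)]\cong\bbZ[Z^K]$. Since $H$ acts trivially on $X$, the case $K=e$ shows that $H$ acts trivially on $Z$. Hence $Z^K=Z^{KH}$, and the sets $S(G/K)$ and $S(G/KH)$ have the same cardinality. The set $S(G/K)$ is infinite if $K\in\cF$ and is a point otherwise. So $K\in\cF$ implies $KH\in\cF$.

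Conversely, suppose that $\cF$ is closed under $K\mapsto KH$. Write $A[S]=A\oplus M$, where $M$ is generated by the non-zero monomials. Let $F$ be the sum of countably infinitely many copies of $A_{G/K}$ for each conjugacy class of subgroups with $H\leq K\in\cF$. For such a $K$ and each $n\geq1$, the monomial $n\sum_{x\in K/H}x$ has stabilizer $K$. Since $\cF$ is a family, the orbit of this monomial spans a summand $(G/K)^\bullet$ of the presheaf $S$. It follows that $M\cong F\oplus M'$ for some $M'$.

On the other hand, $M$ is generated by the countably many monomials in $\bbN[X]^K$ with $K\in\cF$. Each of these is restricted from level $G/KH$, and $KH\in\cF$. So $M$ is a quotient of $F$. As $M$ is projective, it is a summand of $F$, and hence so is $M'$. Since $F$ is isomorphic to a countable sum of copies of itself, the Eilenberg swindle gives $F\oplus M'\cong F$. Thus $A[S]\cong A\oplus F$ is free.
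\end{proof}

To produce examples, let $H$ be normal and let $\cF$ be any family containing $H$. Declare that $J\to K$ if either $J=K$, or $K\in\cF$ and $J=K\cap H$. This relation is closed under conjugation and restriction. It is transitive because the source of a non-identity arrow lies in $H$, and no non-identity arrow has its target in $H$. We obtain a transfer system $\cO(H,\cF)$ which satisfies (2) and whose associated family is $\cF$.

\begin{proof}[Proof of Theorem~\ref{thm B}]
We always have $H\in\cF$. If $G/H$ is solvable and $(3')$ holds, then climbing a composition series of $G/H$ gives $G\in\cF$. This means that $H\to G$.

If $G/H$ is not solvable, let $\cF$ consist of those $K$ for which $KH/H$ is solvable. This family satisfies $(3')$, is closed under $K\mapsto KH$, and does not contain $G$. By Theorem~\ref{thm A}, the transfer system $\cO(H,\cF)$ has the required properties.

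Finally, let $G=A_5\times A_5$ and $H=A_5\times e$, and let $\cF$ be the family of proper subgroups. Condition $(3')$ holds because $G$ is perfect. For $K=e\times A_5$ we have $K\in\cF$ and $KH=G\notin\cF$. So $\cO(H,\cF)$ gives a projective Mackey functor which is not free.
\end{proof}

\begin{example}
The smallest counterexample to the criterion of \cite{HMQ} occurs for $G=A_5$. Allow the norms $\nm_e^K$ for all proper subgroups $K$, and no others. Then $A^{\cO}[x_e]$ is a free Mackey functor, although there is no norm from $e$ to $G$.
\end{example}

\begin{remark}
Families satisfying $(3')$ are exactly those whose indicator functions are the marks of idempotents in the Burnside ring, by Dress's theorem \cite{Dress}. That theorem also says that $G$ is solvable precisely when the Burnside ring has no non-trivial idempotents, which explains the dichotomy in Theorem~\ref{thm B}.
\end{remark}

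In spite of the new examples, the slogan of \cite{HMQ} that free algebras are almost never flat is correct for every finite group.

\begin{corollary}
For any finite group $G$ and any transfer system $\cO$, there is at most one subgroup $H$ for which $A^{\cO}[x_H]$ is flat.
\end{corollary}
\begin{proof}
If $A^{\cO}[x_H]$ is flat, then every cyclic subgroup is good. By Lemma~\ref{lem: good}, $H$ is the set of $c\in G$ with $\langle c\rangle_{\cO}=\langle c\rangle$, and this set depends only on $\cO$.
\end{proof}

We finish with the two other bases. Recall that a group is \emph{elementary} if it is the product of a $p$-group and a cyclic group of order prime to $p$. Subgroups of elementary groups are elementary.

\begin{proof}[Proof of Theorem~\ref{thm D}]
By Lemma~\ref{lem: conditions}, it suffices to show that flatness over $\ul{\bbZ}$ is equivalent to the goodness of all subgroups of prime power order, and that flatness over $\RU$ is equivalent to the goodness of all elementary subgroups.

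The ring $\Phi^L\ul{\bbZ}$ is $\bbZ$ if $L=e$, is $\bbZ/p$ if $L$ is a non-trivial $p$-group, and is zero otherwise. The Weyl actions are trivial. So a pair $L\triangleleft K$ of prime index is critical exactly when $K$ has prime power order. The first equivalence now follows from Theorem~\ref{thm C} and Lemma~\ref{lem: chains}.

Suppose that $L\triangleleft K$ is $\RU$-critical. The proof of Proposition~\ref{prop: necessary} gives a ring map from $\Phi^K\RU$ to a non-zero ring, so $\Phi^K\RU\neq0$. Brauer's induction theorem states that every character of $K$ is an integer combination of characters induced from elementary subgroups \cite[\S10]{Serre}. Hence $K$ is elementary. If all elementary subgroups are good, then descent holds for $L\triangleleft K$, and $\RU^{\cO}[x_H]$ is flat.

Conversely, assume flatness. Let $C=\langle c\rangle$ be cyclic and let $p$ be a prime. Characters induced from proper subgroups of $C$ vanish at $c$. Evaluating at $c$ and reducing modulo a prime over $p$ therefore gives a ring homomorphism $\Phi^C\RU\to\overline{\mathbb F}_p$, which is invariant under the centralizer of $C$. By Corollary~\ref{cor: descent}, $S$ satisfies descent for $C\trianglelefteq K$ whenever $C$ is central in $K$ and $K/C$ is a $p$-group. Every elementary group is reached from $e$ by a chain of such extensions, so it is good by Lemma~\ref{lem: chains}.
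\end{proof}

\begin{example}
The three bases give different answers even for solvable groups. Take $H=e$ and $\cO=\cO(e,\cF)$, where $\cF$ is the family of proper subgroups. For $G=S_3$, the free algebra is flat over $\ul{\bbZ}$ and over $\RU$, but not over $A$. For $G=C_6$, it is flat over $\ul{\bbZ}$ but over neither of the others.
\end{example}

\begin{remark}
Algebras on several generators require no further work. We have $S_{X\amalg X'}=S_X\times S_{X'}$, and a product of two maps between non-empty sets is bijective exactly when both maps are. By Theorem~\ref{thm C}, the module $R^{\cO}[X]$ is therefore flat if and only if $R^{\cO}[x_H]$ is flat for every orbit $G/H$ of $X$.
\end{remark}

\end{document}
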